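\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PD}{\overline{\mathbf{P}}}
\newcommand{\Sy}{\mathbf{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\dual}{\textbf{\textit{l}}}

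\title{Classification of Reflexive Partitions Induced by\\ Weighted Poset Metric and Combinatorial Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}---Let $\HH$ be a finite product of nontrivial finite abelian groups. We determine all the weighted poset metrics and all the combinatorial metrics on $\HH$ whose weight partition is reflexive. For weighted poset metric, we show that a sufficient condition of Xu, Kan and Han is necessary for every poset and all positive real weights, and we describe the posets that satisfy it. For combinatorial metric, reflexivity holds only for disjoint blocks of equal order and for two binary families. When $\HH$ is a vector space over a finite field, we also determine which metrics of either kind satisfy the MacWilliams extension property (MEP). This decides both directions of a conjecture of Pinheiro, Machado and Firer for all parameters. In addition, we disprove a conjecture of Gluesing-Luerssen on the dual of a partition induced by poset metric.

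\section{Introduction}

A partition of a finite abelian group has a dual partition on the character group, and the two are linked by a MacWilliams identity. Following Gluesing-Luerssen \cite{GL}, a partition is \textit{reflexive} if dualizing twice gives it back. These are the partitions whose MacWilliams identity can be inverted, and they correspond to translation association schemes (see \cite{GL,ZE}). In this paper, we decide reflexivity for the two families of weight partitions studied by Xu, Kan and Han in \cite{XKH2}.

\textit{Weighted poset metric}, due to Hyun, Kim and Park \cite{HKP}, is given by a poset and a positive weight on the coordinates. By \cite[Theorem 3.1]{XKH2}, its partition is reflexive if the unique decomposition property (UDP) holds and the alphabet sizes are compatible with it. The converse has been proven for unweighted posets \cite[Theorem 2.4]{XKH1} and for hierarchical posets with integer weights \cite[Theorem 3.2]{XKH2}. We prove it with no assumption on the poset or the weights (Theorem \ref{thm:poset}). In the hierarchical case, \cite[Theorem 3.2]{XKH2} also states that the dual partition always refines the partition induced by the dual poset. Gluesing-Luerssen has conjectured this for all unweighted posets, and we show that it is false (Theorem \ref{thm:counter}).

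\textit{Combinatorial metric}, due to Gabidulin \cite{Ga}, is given by a covering of the coordinates. For the covering by all $k$-subsets of an $n$-set, non-reflexivity has been established in \cite[Proposition 4.3 and Theorem 4.2]{XKH2} for several ranges of parameters, most notably for $k\geqslant3$ fixed and $n$ large. We settle the question for every covering and all alphabet sizes (Theorem \ref{thm:cover}).

The \textit{property of admitting MacWilliams identity} (PAMI) has been characterized for poset metric by Kim and Oh \cite{KO} and for poset-block metric by Pinheiro and Firer \cite{PF}. With weights, it has been characterized by Etzion, Firer and Machado \cite{EFM} and by Machado and Firer \cite{MF} under the assumption that the poset is hierarchical. Corollary \ref{cor:pami} removes this assumption.

The \textit{MacWilliams extension property} (MEP) goes back to \cite{Mac}. For weighted poset metric, it has been characterized when the poset is hierarchical or unweighted (see \cite{BG,EFM,MF,XKH3}). For combinatorial metric, Pinheiro, Machado and Firer \cite{PMF} have treated disconnected coverings and proposed a conjecture for connected ones, to which counter-examples are given in \cite[Theorem 5.3]{XKH2}. We classify the MEP over finite fields for both families (Theorems \ref{thm:mepposet} and \ref{thm:mepcover}).

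The classifications rest on counting the representations of a codeword as a difference of two codewords of prescribed weights. Such counts have been applied to unweighted posets in \cite{Oh,MPF} and \cite[Appendix A]{XKH1}, and our use of subgroups and cosets is a standard device in the theory of Schur rings (see \cite{Wi}).

The paper is arranged as follows. Section 2 fixes notation and states the known results that we use. Section 3 treats weighted poset metric, and Section 4 treats combinatorial metric. Section 5 deals with the PAMI and the MEP. A known fact on subspaces is proven in the appendix.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$. Throughout, $\Omega$ is a nonempty finite set, and $H_i$ ($i\in\Omega$) are additive finite abelian groups of orders $h_i\geqslant2$. Let $\HH=\prod_{i\in\Omega}H_i$, and let $\GG=\prod_{i\in\Omega}\widehat{H_i}$ be its character group. The support $\supp(\beta)$ of an element of $\HH$ or $\GG$ is the set of its non-identity coordinates. For $U\subseteq\Omega$, put $\HH_U=\{\beta\in\HH\mid\supp(\beta)\subseteq U\}$.

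\subsection{Partitions of finite abelian groups}

Let $\Gamma$ be a partition of $\HH$. Its \textit{dual} $\dual(\Gamma)$ is the partition of $\GG$ in which $\alpha$ and $\gamma$ share a member if and only if $\sum_{\beta\in B}\alpha(\beta)=\sum_{\beta\in B}\gamma(\beta)$ for all $B\in\Gamma$. We call $\Gamma$ \textit{reflexive} if it equals the dual of $\dual(\Gamma)$. A union of members of $\Gamma$ will be called a \textit{$\Gamma$-set}.

\begin{lemma}[{\cite[Theorem 2.4]{GL}}]\label{lem:size}
We have $|\Gamma|\leqslant|\dual(\Gamma)|$, with equality if and only if $\Gamma$ is reflexive.
\end{lemma}

The next lemma is the known link with association schemes (see \cite{ZE}).

\begin{lemma}\label{lem:conv}
Let $\Gamma$ be reflexive, and let $A,B$ be $\Gamma$-sets. Then $z\mapsto|A\cap(z-B)|$ is constant on each member of $\Gamma$. In particular, $A+B$ is a $\Gamma$-set.
\end{lemma}

\begin{proof}
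The Fourier transform embeds the space of functions constant on the members of $\Gamma$ into the corresponding space for $\dual(\Gamma)$. By Lemma \ref{lem:size}, it is onto. The latter space is closed under pointwise products, so the former is closed under convolution and contains $1_A*1_B$.
\end{proof}

All our $\Gamma$-sets are defined by conditions on supports, and so satisfy $A=-A$. Hence, for reflexive $\Gamma$, the following function is constant on each member of $\Gamma$:
\begin{equation}\label{eq:N}
N_A(z)=|\{(x,y)\in A\times A\mid x-y=z\}|.
\end{equation}

\subsection{Weighted poset metric}

Let $\PP=(\Omega,\preccurlyeq)$ be a poset with dual poset $\PD$. An \textit{ideal} is a downward closed subset, and $\langle X\rangle$ is the ideal generated by $X$. We write $\min(X)$ for the set of minimal elements of $X$, and $\len(u)$ for the largest size of a chain with top element $u$. The poset is \textit{hierarchical} if $\len(u)<\len(v)$ implies $u\prec v$.

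Fix $\omega:\Omega\to\mathbb{R}^{+}$, and put $\varpi(X)=\sum_{i\in X}\omega(i)$. The weight of $\beta\in\HH$ is $\wt(\beta)=\varpi(\langle\supp(\beta)\rangle)$, and $\QQ(\HH,\PP,\omega)$ is the partition of $\HH$ by weight. The partition $\QQ(\GG,\PD,\omega)$ is defined in the same way from $\PD$. The ideals of $\PD$ are the complements of those of $\PP$, so these two partitions have the same number of members.

We say that $(\PP,\omega)$ satisfies the \textit{UDP} if any two ideals $I,J$ with $\varpi(I)=\varpi(J)$ are related by an automorphism of $\PP$ that preserves $\omega$. Consider the following condition:
\begin{equation}\label{eq:U}
\text{$(\PP,\omega)$ satisfies the UDP, and $h_u=h_v$ whenever $\len(u)=\len(v)$, $\omega(u)=\omega(v)$.}
\end{equation}

\begin{lemma}[{\cite[Theorem 3.1]{XKH2}}]\label{lem:suff}
If \eqref{eq:U} holds, then $\dual(\QQ(\HH,\PP,\omega))=\QQ(\GG,\PD,\omega)$.
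\end{lemma}

The following conjecture originates in \cite[Section 5]{GL} and appears as \cite[Conjecture 1.2]{XKH1}. It is proven in \cite{XKH1} when $\PP$ is hierarchical, and when all the $h_i$ are equal and at least $3$.

\begin{conjecture}\label{conj:GL}
If $\omega\equiv1$, then $\dual(\QQ(\HH,\PP,\omega))$ is finer than $\QQ(\GG,\PD,\omega)$.
\end{conjecture}

\subsection{Combinatorial metric}

Let $T$ be a family of subsets of $\Omega$ with union $\Omega$. The \textit{$T$-weight} of $\beta\in\HH$ is the least number of members of $T$ needed to cover $\supp(\beta)$, and $\CO(\HH,T)$ is the partition of $\HH$ by $T$-weight. Discarding non-maximal members does not change the weight, so we always assume that no member of $T$ contains another. Two distinct coordinates are \textit{adjacent} if they lie in a common member of $T$, and $T$ is \textit{connected} if the resulting graph is. We write $\mathcal{P}(k,\Omega)$ for the covering by all $k$-subsets, whose weight is $\lceil|\supp(\beta)|/k\rceil$.

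\begin{lemma}[{\cite[Theorem 4.1 and Proposition 4.2]{XKH2}}]\label{lem:known}
The partition $\CO(\HH,T)$ is reflexive in each of the following cases:

{\bf(a)} $T$ is a partition of $\Omega$, and $\prod_{i\in A}h_i$ is the same for all $A\in T$;

{\bf(b)} $|\Omega|\geqslant3$, $h_i=2$ for all $i$, and $T$ is $\mathcal{P}(2,\Omega)$ or $\mathcal{P}(|\Omega|-1,\Omega)$.
\end{lemma}

The MEP, which occurs in the next statement, is defined in Section 5.

\begin{conjecture}[\cite{PMF}]\label{conj:PMF}
Let $\FF$ be a finite field and $T$ a connected covering. Then $\CO(\FF^{\Omega},T)$ satisfies the MEP if and only if $T=\mathcal{P}(k,\Omega)$ for some $k$.
\end{conjecture}

\section{Partitions induced by weighted poset metric}

Throughout this section, we write $\Gamma=\QQ(\HH,\PP,\omega)$ and $\Lambda=\dual(\Gamma)$.

\subsection{Tower decompositions}

We begin with the structure that reflexivity will force on $\PP$.

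\begin{definition}
A \textit{tower decomposition} of $\PP$ is a partition of $\Omega$ into sets called \textit{towers}. Each tower is identified with a grid $[1,m]\times[1,n]$, where $m,n$ depend on the tower and $m=1$ if $n=1$, and is subject to the following conditions:

{\bf(T1)} For every $\sigma\in S_n$, the map that sends $(i,a)$ to $(i,\sigma(a))$ and fixes everything outside the tower is an automorphism of $\PP$;

{\bf(T2)} For every $i\in[1,m-1]$, either $(i,a)\prec(i+1,b)$ holds exactly when $a=b$, or $n\geqslant3$ and it holds exactly when $a\neq b$.

The sets $R_i=\{i\}\times[1,n]$ are the \textit{rows}. The \textit{type} of a subset of $\Omega$ is the list of the sizes of its intersections with all the rows of all the towers. The decomposition is \textit{adapted} if $\omega(u)$ and $h_u$ are constant on each row, and any two ideals $I,J$ with $\varpi(I)=\varpi(J)$ have the same type.
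\end{definition}

Let $\Sy\leqslant\Aut(\PP)$ be the direct product of the groups $S_n$ in (T1). Its orbits are the rows, so the rows are anti-chains. For two rows in different towers, either every element of the first is below every element of the second, or none is below any. Within a tower, for $i<j$, every element of $R_i$ is below some element of $R_j$ by (T2). Hence, by (T1), the relation $(i,a)\prec(j,b)$ is \textit{diagonal} ($a=b$), \textit{off-diagonal} ($a\neq b$) or \textit{complete} (all $a,b$).

\begin{lemma}\label{lem:trans}
For any tower decomposition, $\Sy$ is transitive on the ideals of each type.
\end{lemma}

\begin{proof}
Each factor of $\Sy$ moves only one tower, so we fix a tower. For an ideal $I$, let $A_i=\{a\mid(i,a)\in I\}$, and call $i$ \textit{proper} if $0<|A_i|<n$. We may assume that some index is proper.

Let $i<j$ be proper. The relation between $R_i$ and $R_j$ is not complete, since otherwise $A_i=[1,n]$. If it is diagonal, then $A_j\subseteq A_i$. If it is off-diagonal, then $A_i$ contains $[1,n]-\{b\}$ for each $b\in A_j$, which forces $A_i=[1,n]-A_j$.

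Let $s$ be the largest proper index, and let $E$ consist of $s$ and those proper $i<s$ for which the relation between $R_i$ and $R_s$ is diagonal. The sets $A_i$ with $i\in E$ all contain $A_s\neq\emptyset$. So no two of them are complementary, and they form a descending chain. Every other $A_i$ is $\emptyset$, $[1,n]$ or $[1,n]-A_s$. The set $E$, the sizes in the chain, and the alternative that applies to each $i\notin E$ depend only on the type of $I$. Since $S_n$ is transitive on the chains of subsets with prescribed sizes, the lemma follows.
\end{proof}

\subsection{Necessary and sufficient conditions for $\QQ(\HH,\PP,\omega)$ to be reflexive}

\begin{lemma}\label{lem:coset}
Let $\Gamma$ be reflexive, and let $U$ be an ideal such that $\HH_U$ is a $\Gamma$-set. If $I,J$ are ideals with $\varpi(I)=\varpi(J)$, then
$$\varpi(I\cup U)=\varpi(J\cup U),\qquad\varpi(\langle I-U\rangle)=\varpi(\langle J-U\rangle).$$
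\end{lemma}

\begin{proof}
Choose $z$ with $\supp(z)=I$. The supports occurring in $z+\HH_U$ are the sets between $I-U$ and $I\cup U$. Hence the largest and the smallest weight in this coset are $\varpi(I\cup U)$ and $\varpi(\langle I-U\rangle)$. By Lemma \ref{lem:conv}, the set of weights in the coset depends only on $\wt(z)$.
\end{proof}

We now split $\Omega$ into layers. Put $U_0=\emptyset$. As long as $U_{j-1}\neq\Omega$, let $w_j$ be the least value of $\omega$ on $\min(\Omega-U_{j-1})$, and put
$$M_j=\{u\in\min(\Omega-U_{j-1})\mid\omega(u)=w_j\},\qquad U_j=U_{j-1}\cup M_j.$$
Each $U_j$ is an ideal, and $\Omega$ is the disjoint union of the anti-chains $M_1,\dots,M_r$. In the next two propositions, the type of $X\subseteq\Omega$ means $(|X\cap M_j|)_{j\in[1,r]}$. For $b\in\Omega$, put $D_b=\langle\{b\}\rangle-\{b\}$.

\begin{proposition}\label{prop:layers}
Suppose that $\Gamma$ is reflexive. Then the following statements hold:

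{\bf(1)} $h_u$ is constant on each $M_j$. Two ideals $I,J$ satisfy $\varpi(I)=\varpi(J)$ if and only if they have the same type;

{\bf(2)} Let $U$ be an ideal that is a union of layers. If $X,Y\subseteq\min(\Omega-U)$ have the same type, then so do $\langle X\rangle$ and $\langle Y\rangle$;

{\bf(3)} For each $j$, the set $\{D_b\mid b\in M_j\}$ consists of all the ideals of one type.
\end{proposition}

\begin{proof}
{\bf(1)} We first show by induction that each $\HH_{U_j}$ is a $\Gamma$-set. This is clear for $j=0$. By the choice of $w_j$, we have
$$B_j:=\bigcup_{u\in M_j}\HH_{U_{j-1}\cup\{u\}}=\{z\mid\varpi(\langle\supp(z)\rangle\cup U_{j-1})\leqslant\varpi(U_{j-1})+w_j\}.$$
If $\HH_{U_{j-1}}$ is a $\Gamma$-set, then so is $B_j$ by Lemma \ref{lem:coset}. By Lemma \ref{lem:conv}, so is the sum of $|M_j|$ copies of $B_j$, which is $\HH_{U_j}$.

For an ideal $I$, we have $\varpi(I\cup U_j)-\varpi(I\cup U_{j-1})=w_j|M_j-I|$. By Lemma \ref{lem:coset}, $\varpi(I)$ therefore determines the type of $I$. The converse is obvious.

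Finally, let $u\in M_j$ and $\supp(z)=U_{j-1}\cup\{u\}$. If $x\in B_j$ is nonzero at some $u'\in M_j-\{u\}$, then $x-z$ is nonzero at both $u$ and $u'$, and so lies outside $B_j$. Hence $N_{B_j}(z)=h_u|\HH_{U_{j-1}}|$. Since $\wt(z)$ does not depend on $u$, neither does $h_u$.

{\bf(2)} By (1), $\HH_U$ is a $\Gamma$-set. Apply Lemma \ref{lem:coset} to the ideals $U\cup X$ and $U\cup Y$, and use (1) again.

{\bf(3)} By (2) with $U=U_{j-1}$, the ideals $\langle\{b\}\rangle$ with $b\in M_j$ have the same type, and so do the ideals $D_b\subseteq U_{j-1}$. An ideal of the former type contains some $b\in M_j$, so it equals $\langle\{b\}\rangle$ by comparing sizes. Hence the sets
$$C_b=\{x\in\HH_{\langle\{b\}\rangle}\mid x_b\neq0\}\qquad(b\in M_j)$$
partition a member $C$ of $\Gamma$. By (1), they have a common size $c$.

Let $K\subseteq U_{j-1}$ be an ideal, and let $\supp(z)=K$. Two codewords of $C$ with difference $z$ agree on $M_j$, and hence lie in the same $C_b$. It follows that
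$$N_C(z)=c\cdot|\{b\in M_j\mid K\subseteq D_b\}|.$$
This number depends only on the type of $K$, and it is positive when $K$ is one of the $D_b$. So every ideal of that type is contained in, and thus equal to, some $D_b$.
\end{proof}

\begin{proposition}\label{prop:tower}
If $\Gamma$ is reflexive, then $\PP$ has a tower decomposition with rows $M_1,\dots,M_r$.
\end{proposition}

\begin{proof}
We decompose the subposets $U_j$ by induction, starting from the empty decomposition of $U_0$. Suppose that $U_{j-1}$ has a tower decomposition with rows $M_1,\dots,M_{j-1}$ and group $\Sy$. By (3) of Proposition \ref{prop:layers} and Lemma \ref{lem:trans}, the set $\mathcal{O}=\{D_b\mid b\in M_j\}$ is an $\Sy$-orbit.

If $|\mathcal{O}|=1$, then all the elements of $M_j$ lie above the same $\Sy$-invariant ideal, and we add $M_j$ as a new tower with one row. From now on, assume that $|\mathcal{O}|\geqslant2$. By (2) of Proposition \ref{prop:layers}, $|D_b\cup D_{b'}|$ is the same for all distinct $b,b'\in M_j$. Hence $b\mapsto D_b$ is injective, and the symmetric difference of any two distinct members of $\mathcal{O}$ has the same size $\delta>0$.

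Fix $D\in\mathcal{O}$. If $D$ were moved by elements $\sigma_1,\sigma_2$ of two different factors of $\Sy$, then $|D\triangle\sigma_1\sigma_2[D]|=2\delta$, which is impossible. So exactly one factor moves $D$. Let $[1,m]\times[1,n]$ be its tower, and put $p(a)=\{i\mid(i,a)\in D\}$. Then
$$|D\triangle\sigma[D]|=\sum_{a=1}^{n}|p(a)\triangle p(\sigma(a))|\in\{0,\delta\}\qquad\text{for all }\sigma\in S_n.$$
Taking transpositions, we get $|p(a)\triangle p(b)|=\delta/2$ whenever $p(a)\neq p(b)$. If $p$ took three values, then a $3$-cycle would give the sum $3\delta/2$. If $p$ took two values at least twice each, then a product of two transpositions would give $2\delta$. Hence $p$ takes exactly two values, one of them only once.

We can therefore write $\mathcal{O}=\{D^1,\dots,D^n\}$, with distinct $D^a$, so that $\sigma[D^a]=D^{\sigma(a)}$ for all $\sigma\in S_n$. The other factors of $\Sy$ fix each $D^a$. Attach $M_j$ to this tower as row $m+1$, giving the label $(m+1,a)$ to the element $b$ with $D_b=D^a$. Then (T1) holds for all the towers of $U_j$.

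It remains to check (T2) for the new row. Let $R_s$ be the highest row of the tower that meets $D^1$, and let $A=\{a\mid(s,a)\in D^1\}$. If $A=[1,n]$, then $D^1$ contains $R_1,\dots,R_s$ and is fixed by $S_n$, which is false. As $D^1$ is fixed by the stabilizer of $1$, the set $A$ is $\{1\}$ or $[2,n]$.

Suppose that $s<m$. Then $W=R_{s+1}\cup M_j$ is an anti-chain. The set $U=\langle W\rangle-W$ is an $\Sy$-invariant ideal contained in $U_{j-1}$, hence a union of layers, and $W\subseteq\min(\Omega-U)$. By (2) of Proposition \ref{prop:layers}, the number
$$|\langle\{(m+1,1),(s+1,b)\}\rangle\cap R_s|$$
does not depend on $b$. By (T2) for $R_s$ and $R_{s+1}$, this number is $|A\cup\{b\}|$ for all $b$, or it is $|A\cup([1,n]-\{b\})|$ for all $b$. Either expression takes different values for $b\in A$ and for $b\notin A$, a contradiction.

Hence $s=m$, and the relation between rows $m$ and $m+1$ is diagonal or off-diagonal. If $n=2$ and it is off-diagonal, we interchange the two labels in the new row, which preserves (T1). This establishes (T2).
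\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:poset}
For any poset $\PP$ on $\Omega$ and any $\omega:\Omega\to\mathbb{R}^{+}$, the following five statements are equivalent:

{\bf(1)} $\QQ(\HH,\PP,\omega)$ is reflexive;

{\bf(2)} $\PP$ has an adapted tower decomposition;

{\bf(3)} $(\PP,\omega)$ satisfies the UDP, and $h_u=h_v$ whenever $\len(u)=\len(v)$ and $\omega(u)=\omega(v)$;

{\bf(4)} $\Lambda=\QQ(\GG,\PD,\omega)$;

{\bf(5)} $\QQ(\GG,\PD,\omega)$ is finer than $\Lambda$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:layers} and \ref{prop:tower} give $(1)\Rightarrow(2)$.

Assume (2). The UDP follows from Lemma \ref{lem:trans}. Let $\len(u)=\len(v)$ and $\omega(u)=\omega(v)$, and put $W=\{i\mid\len(i)<\len(u)\}$. Then $W\cup\{u\}$ and $W\cup\{v\}$ are ideals of equal weight, and hence of equal type. So $u$ and $v$ lie in the same row and $h_u=h_v$, which proves (3).

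The implication $(3)\Rightarrow(4)$ is Lemma \ref{lem:suff}, and $(4)\Rightarrow(5)$ is trivial. Finally, (5) gives $|\Lambda|\leqslant|\QQ(\GG,\PD,\omega)|=|\Gamma|$, and (1) follows from Lemma \ref{lem:size}.
\end{proof}

\begin{remark}
Theorem \ref{thm:poset} contains the equivalences in \cite[Theorem 3.2]{XKH2}. For $\omega\equiv1$, the UDP holds if and only if $\PP$ is hierarchical (see \cite{MPF,XKH3}), and we recover \cite[Theorem 2.4]{XKH1}.
\end{remark}

\begin{example}\label{ex:chains}
Any tower decomposition with $h_u$ constant on the rows becomes adapted if distinct rows receive distinct powers of $|\Omega|+1$ as weights. For instance, a disjoint union of $n\geqslant2$ chains of equal length is a single tower. For two chains of two elements, the weights $1$ on the lower row and $2$ on the upper row already suffice.
\end{example}

\subsection{A counter-example to Conjecture \ref{conj:GL}}

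For hierarchical $\PP$ and integer weights, $\Lambda$ is always finer than $\QQ(\GG,\PD,\omega)$ by \cite[Theorem 3.2]{XKH2}. This part of that theorem does not extend to general posets, even without weights.

\begin{theorem}\label{thm:counter}
There is a poset $\PP$ with no chain of three elements such that, for $\HH=\FF_2^{\Omega}$ and $\omega\equiv1$, the partition $\Lambda$ is not finer than $\QQ(\GG,\PD,\omega)$.
\end{theorem}

\begin{proof}
Identify $\GG$ with $\FF_2^{\Omega}$. As in \cite{XKH1}, two characters share a member of $\Lambda$ if and only if they have the same polynomial $F(\alpha)=\sum_{\beta}(-1)^{\alpha\cdot\beta}x^{\wt(\beta)}$. This polynomial is multiplicative over disjoint unions of posets. We will build $\PP$ as a disjoint union of two posets $\PP_1$ and $\PP_2$.

\textit{Step 1: two signed sums.} Let $E=[1,17]$, $E_1=[1,10]$ and $E_2=[1,8]$. For $\varepsilon\in\{1,2\}$ and $X\subseteq E$, put $s_\varepsilon(X)=(-1)^{|X\cap E_\varepsilon|}$, and write $\sum_Xs_\varepsilon(X)x^{|X|}=\sum_ic_{\varepsilon,i}x^i$. These two polynomials are $(1-x^2)^7(1-x)^3$ and $(1-x^2)^8(1+x)$, and their difference is $-4x(1-x)(1-x^2)^7$. Thus, writing $-4x(1-x^2)^7=\sum_i\rho_ix^i$, we have
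\begin{equation}\label{eq:rho}
c_{1,i}-\rho_i=c_{2,i}-\rho_{i-1}\qquad\text{for all }i.
\end{equation}
Here $\rho_i=0$ unless $i\in\{1,3,\dots,15\}$. Also $|\rho_i|\leqslant140$ and $|\rho_1|=|\rho_{15}|=4$.

The numbers of $i$-subsets with $s_\varepsilon=\pm1$ are $\frac12(\binom{17}{i}\pm c_{\varepsilon,i})$. For $i\in[3,14]$, we have $\binom{17}{i}\geqslant680$, $|c_{1,i}|\leqslant140$ and $|c_{2,i}|\leqslant70$. So each sign occurs at least $270$ times for $s_1$ and at least $305$ times for $s_2$. For $s_1$, the two counts are $7,10$ when $i=1$ and $66,70$ when $i=15$. For $s_2$, they are $64,72$ when $i=2$ and $8,9$ when $i=16$.

Put $L=2^{18}$. By these counts, for each odd $i\in[1,15]$ we can make the following choices, where $t_i=L^{2(17-i)-1}$ and $\eta_i$ is the sign of $\rho_i$:
\begin{itemize}
\item $|\rho_i|$ sets $X$ of size $i$ with $s_1(X)=\eta_i$, on which we set $g_1(X)=t_i$;
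\item $2|\rho_i|$ sets $X$ of size $i+1$ with $s_2(X)=\eta_i$, on which we set $g_2(X)=t_i+1$;
\item $|\rho_i|$ sets $X$ of size $i+1$ with $s_2(X)=-\eta_i$, on which we set $g_2(X)=t_i$.
\end{itemize}
In all the remaining cases, set $g_\varepsilon(X)=L^{2(17-|X|)}$. With $y=(1+x)/(2x)$, we claim that
\begin{equation}\label{eq:match}
\sum_{X\subseteq E}s_1(X)x^{|X|}y^{g_1(X)}=\sum_{X\subseteq E}s_2(X)x^{|X|}y^{g_2(X)}.
\end{equation}
Indeed, the sets chosen for $i$ contribute $\rho_ix^iy^{t_i}$ to the left side and $\rho_ix^{i+1}y^{t_i}(2y-1)$ to the right side. These agree because $2y-1=1/x$. The unchosen sets of each size contribute equally to both sides by \eqref{eq:rho}.

\textit{Step 2: the posets.} By construction, $g_\varepsilon(X)\geqslant2^{17}g_\varepsilon(X')$ whenever $X\subsetneq X'$. Hence
$$n_\varepsilon(Y)=\sum_{Y\subseteq X\subseteq E}(-1)^{|X-Y|}g_\varepsilon(X)$$
is a positive integer for every $Y\subseteq E$. M\"obius inversion gives $g_\varepsilon(X)=\sum_{Y\supseteq X}n_\varepsilon(Y)$.

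Let $\PP_\varepsilon$ consist of a copy of the anti-chain $E$ together with, for each $Y\subseteq E$, a further $n_\varepsilon(Y)$ minimal elements lying below precisely the elements of $E-Y$. Both posets have $\ell=g_\varepsilon(\emptyset)=L^{34}$ such lower elements, and exactly $g_\varepsilon(X)$ of them lie below no element of $X$.

Let $\alpha_\varepsilon$ be the character for $\PP_\varepsilon$ with support $E_\varepsilon$. Sum over the codewords whose support meets $E$ in $X$. A lower element contributes the factor $2x$ if it lies below an element of $X$, and $1+x$ otherwise. Therefore
$$F(\alpha_\varepsilon)=(2x)^{\ell}\sum_{X\subseteq E}s_\varepsilon(X)x^{|X|}y^{g_\varepsilon(X)},$$
and $F(\alpha_1)=F(\alpha_2)$ by \eqref{eq:match}. For the character $\mathbf{1}$ with full support, the corresponding factors are $0$ and $1-x$. Every element of $E$ lies above some lower element, so $F(\mathbf{1})=(1-x)^{\ell}$ for both posets.

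On the disjoint union $\PP$ of $\PP_1$ and $\PP_2$, the characters $(\alpha_1,\mathbf{1})$ and $(\mathbf{1},\alpha_2)$ thus have the same polynomial. Their $\PD$-weights are $\ell+27$ and $\ell+25$.
\end{proof}

\begin{remark}
We have made no attempt to minimize the size of this poset.
\end{remark}

\section{Partitions induced by combinatorial metric}

Throughout this section, $\Delta$ is the family of all subsets of members of $T$, and $B=\{x\in\HH\mid\supp(x)\in\Delta\}$ is the ball of radius $1$. We write $N=N_B$, as in \eqref{eq:N}. For $v\in\Omega$, put
$$E_v=\{x\in B\mid x_v=0,\ \supp(x)\cup\{v\}\notin\Delta\}.$$

\subsection{Intersections of balls}

We first compute how $N$ changes when one coordinate is added to the support.

\begin{lemma}\label{lem:drop}
Let $z,z'\in\HH$ differ only at $v$, with $z_v=0$ and $z'_v\neq0$. Then $N(z)-N(z')=N_{E_v}(z)$.
\end{lemma}

\begin{proof}
For $x$ with $x_v=0$, let $f(x)$ and $g(x)$ be the indicators of $\supp(x)\in\Delta$ and of $\supp(x)\cup\{v\}\in\Delta$. Then $f-g$ is the indicator of $E_v$. Sort the pairs counted by $N$ according to their coordinates outside $v$. With both sums over the pairs $x,y$ such that $x_v=y_v=0$ and $x-y=z$, we get
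\begin{align*}
N(z)&=\sum\bigl(f(x)f(y)+(h_v-1)g(x)g(y)\bigr),\\
N(z')&=\sum\bigl(g(x)f(y)+f(x)g(y)+(h_v-2)g(x)g(y)\bigr).
\end{align*}
The difference is $\sum(f(x)-g(x))(f(y)-g(y))=N_{E_v}(z)$.
\end{proof}

\subsection{Classification of the reflexive partitions}

\begin{theorem}\label{thm:cover}
The partition $\CO(\HH,T)$ is reflexive if and only if one of the following holds:

{\bf(a)} $T$ is a partition of $\Omega$, and $\prod_{i\in A}h_i$ is the same for all $A\in T$;

{\bf(b)} $|\Omega|\geqslant3$, $h_i=2$ for all $i$, and $T$ is $\mathcal{P}(2,\Omega)$ or $\mathcal{P}(|\Omega|-1,\Omega)$.
\end{theorem}

\begin{proof}
The ``if'' part is Lemma \ref{lem:known}. Suppose that $\CO(\HH,T)$ is reflexive, so that $N(z)$ depends only on the $T$-weight of $z$. Applying Lemma \ref{lem:drop} to two codewords of $T$-weight $1$, we obtain
\begin{equation}\label{eq:forbid}
\supp(x-y)\cup\{v\}\notin\Delta\qquad\text{for all }v\in\Omega\text{ and all distinct }x,y\in E_v.
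\end{equation}

Let $u,v$ be adjacent, and let $J\subseteq\Omega-\{u,v\}$. Suppose that $J\cup\{u\}\in\Delta$ and $J\cup\{v\}\notin\Delta$. Two codewords with supports $J\cup\{u\}$ and $J$ that agree on $J$ then both lie in $E_v$, contradicting \eqref{eq:forbid}. By symmetry, the transposition of $u$ and $v$ preserves $\Delta$. Such transpositions generate the symmetric group of each connected component $\Omega'$ of the adjacency graph. Hence the members of $T$ inside $\Omega'$ form $\mathcal{P}(k,\Omega')$ for some $k$.

If $k=|\Omega'|$ for every component, then $T$ is a partition. For $A\in T$ and nonzero $z\in\HH_A$, we have $N(z)=|\HH_A|$, and (a) follows.

Otherwise, fix a component $\Omega'$ with $k<|\Omega'|$. Being connected, it has $k\geqslant2$. We prove (b) by three applications of the same count.

First, let $u\in\Omega'$, and choose $v\in\Omega'-\{u\}$ and a $(k-1)$-set $J\subseteq\Omega'-\{u,v\}$. If $h_u\geqslant3$, then there are two codewords with support $J\cup\{u\}$ that differ exactly at $u$. Both lie in $E_v$, contradicting \eqref{eq:forbid}. So $h_u=2$.

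Next, suppose that $3\leqslant k\leqslant|\Omega'|-2$. Choose distinct $u,u',v\in\Omega'$ and a $(k-1)$-set $J\subseteq\Omega'-\{u,u',v\}$. The binary codewords with supports $J\cup\{u\}$ and $J\cup\{u'\}$ lie in $E_v$, while $\{u,u',v\}\in\Delta$. This contradicts \eqref{eq:forbid}, so $k\in\{2,|\Omega'|-1\}$.

Finally, suppose that $\Omega'\neq\Omega$. Let $\supp(z)$ consist of two coordinates from different components, and let $\supp(z')$ be a $(k+1)$-subset of $\Omega'$. Both codewords have $T$-weight $2$. Each codeword of $B$ is supported in one component, so $N(z)=2$. Splitting $\supp(z')$ into two nonempty parts gives $N(z')\geqslant2^{k+1}-2\geqslant6$, a contradiction. Hence $\Omega'=\Omega$, and (b) holds.
\end{proof}

\begin{corollary}\label{cor:k}
Let $X$ be an abelian group of order $q\geqslant2$, and let $k\in[1,n]$. Then $\CO(X^n,\mathcal{P}(k,[1,n]))$ is reflexive if and only if $k\in\{1,n\}$, or $q=2$ and $k\in\{2,n-1\}$.
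\end{corollary}

\begin{remark}
Corollary \ref{cor:k} contains all the non-reflexivity assertions of \cite[Proposition 4.3 and Theorem 4.2]{XKH2}. It concerns particular fusions of the Hamming scheme, so this special case overlaps with Muzychuk's study of such fusions (see \cite{Mu}). In terms of graphs, Theorem \ref{thm:cover} leaves only the Hamming graphs, the halved cubes and the cocktail party graphs (see \cite{BCN}).
\end{remark}

\section{Reflexivity, the PAMI and the MEP}

Throughout this section, $\FF$ is a field with $q$ elements and $H_i=\FF^{k_i}$ with $k_i\geqslant1$. We identify $\GG$ with $\HH$ through the standard inner product and a nontrivial additive character of $\FF$. A \textit{code} is a subspace of $\HH$.

\begin{definition}
Let $\Gamma$ and $\Psi$ be partitions of $\HH$.

{\bf(1)} The pair $(\Psi,\Gamma)$ \textit{admits MacWilliams identity} if, for codes $C$, the numbers $|C\cap A|$ ($A\in\Psi$) determine the numbers $|C^{\perp}\cap B|$ ($B\in\Gamma$).

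{\bf(2)} A linear injection $g:C\to\HH$ on a code $C$ is an \textit{isometry} for $\Gamma$ if $\beta$ and $g(\beta)$ share a member of $\Gamma$ for all $\beta\in C$. We say that $\Gamma$ satisfies the \textit{MEP} if every isometry extends to an isometry defined on $\HH$.
\end{definition}

We use two known results. The hypotheses of the first hold for all our weight partitions.

\begin{lemma}[{\cite[Theorems 5.1 and 5.2]{XKH2}}]\label{lem:xkh}
Let $\Gamma$ and $\Psi$ be partitions of $\HH$ that contain $\{0\}$ and whose members are invariant under nonzero scalars. Then $(\Psi,\Gamma)$ admits MacWilliams identity if and only if $\Psi$ is finer than $\dual(\Gamma)$. If $\Gamma$ satisfies the MEP, then $\Gamma$ is reflexive.
\end{lemma}

\begin{lemma}[{\cite{MF}; \cite[Corollary 3.1]{XKH3}}]\label{lem:isom}
For every isometry $\varphi:\HH\to\HH$ for $\QQ(\HH,\PP,\omega)$, there is $\lambda\in\Aut(\PP)$ preserving $\omega$ such that $\langle\supp(\varphi(\beta))\rangle=\lambda[\langle\supp(\beta)\rangle]$ for all $\beta\in\HH$.
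\end{lemma}

Theorem \ref{thm:poset} and Lemma \ref{lem:xkh} settle the PAMI for every weighted poset.

\begin{corollary}\label{cor:pami}
The pair $(\QQ(\HH,\PD,\omega),\QQ(\HH,\PP,\omega))$ admits MacWilliams identity if and only if $(\PP,\omega)$ satisfies the UDP and $k_u=k_v$ whenever $\len(u)=\len(v)$ and $\omega(u)=\omega(v)$.
\end{corollary}

We turn to the MEP. For an isometry $g:C\to\HH$ for $\QQ(\HH,\PP,\omega)$ and $u\in\Omega$, put
$$X_u=\{\beta\in C\mid u\notin\langle\supp(\beta)\rangle\},\qquad Y_u=\{\beta\in C\mid u\notin\langle\supp(g(\beta))\rangle\}.$$
Put $X_u^{+}=C\cap\bigcap_{v\succ u}X_v$, and define $Y_u^{+}$ likewise. Then $X_u^{+}$ is the kernel of $\beta\mapsto(\beta_v)_{v\succ u}$ on $C$, and $X_u$ is the kernel of $\beta\mapsto\beta_u$ on $X_u^{+}$. In particular, $X_u$ has codimension at most $k_u$ in $X_u^{+}$. The same holds for $Y_u$ and $Y_u^{+}$, with $g(\beta)$ in place of $\beta$.

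The ``if'' part of the next proposition is the extension property for $\PP$-support, studied in \cite[Section 4]{XKH3} (see also \cite{BG}). We include its short proof over a field.

\begin{proposition}\label{prop:ext}
Fix an adapted tower decomposition of $\PP$ with group $\Sy$. An isometry $g:C\to\HH$ extends to an isometry of $\HH$ if and only if some $\lambda\in\Sy$ satisfies
\begin{equation}\label{eq:lam}
\langle\supp(g(\beta))\rangle=\lambda[\langle\supp(\beta)\rangle]\qquad\text{for all }\beta\in C,
\end{equation}
or equivalently, $Y_{\lambda(u)}=X_u$ for all $u\in\Omega$.
\end{proposition}

\begin{proof}
Suppose that $g$ extends, and take $\lambda$ from Lemma \ref{lem:isom}. It preserves the weights, and hence the types, of $\langle\{u\}\rangle$ and $D_u$. So $\lambda(u)$ lies in the row of $u$. By (T2), $\lambda$ permutes the columns of consecutive rows of a tower in the same way. Thus $\lambda\in\Sy$.

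Conversely, each $\lambda\in\Sy$ induces an isometry of $\HH$ by permuting blocks, so we may assume that $\lambda$ is the identity. For each $u$, the maps $\beta\mapsto\beta_u$ and $\beta\mapsto g(\beta)_u$ have the same kernel on $X_u^{+}=Y_u^{+}$. Hence there is an invertible matrix $A_u$ such that $g(\beta)_u-A_u\beta_u$ vanishes on $X_u^{+}$. On $C$, this difference therefore equals $L_u((\beta_v)_{v\succ u})$ for some linear map $L_u$. Define
$$\varphi(\beta)_u=A_u\beta_u+L_u((\beta_v)_{v\succ u})\qquad(\beta\in\HH,\ u\in\Omega).$$
Then $\varphi$ extends $g$. Moreover, $\varphi(\beta)$ vanishes outside $\langle\supp(\beta)\rangle$ and is nonzero at each maximal element of this ideal. So $\varphi$ is an isometry.
\end{proof}

\begin{theorem}\label{thm:mepposet}
The partition $\QQ(\HH,\PP,\omega)$ satisfies the MEP if and only if $\PP$ has an adapted tower decomposition in which every tower $[1,m]\times[1,n]$ is of one of the following kinds:

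{\bf(i)} $m=1$, and either $n\leqslant q$ or $k_u=1$ on the tower;

{\bf(ii)} $m=n=2$, $k_u=1$ on the lower row, and $w\succ(1,a)$ implies $w\succcurlyeq(2,a)$ for all $w\in\Omega$ and $a\in\{1,2\}$.
\end{theorem}

\begin{proof}
We first prove the ``if'' part. An isometry $g:C\to\HH$ preserves the type of $\langle\supp(\beta)\rangle$. So for every row $R$, we have
$$\sum_{u\in R}1_{X_u}=\sum_{u\in R}1_{Y_u},\qquad\text{and in particular}\qquad\bigcap_{u\in R}X_u=\bigcap_{u\in R}Y_u.$$
By Proposition \ref{prop:ext}, it suffices to find for each tower a column permutation that matches the $X_u$ with the $Y_u$.

For a tower of kind (i), the set $\{v\mid v\succ u\}$ is a union of rows and is the same for all $u$ in the tower. Hence all the spaces $X_u^{+}$ and $Y_u^{+}$ of the tower coincide, and Proposition \ref{prop:A} gives the permutation.

For a tower of kind (ii), Proposition \ref{prop:A} applies to each row, since $2\leqslant q$. After relabelling the columns on the $Y$ side, we may assume that $Y_{(2,a)}=X_{(2,a)}$ for $a=1,2$. If the lower rows also match, we are done. Otherwise,
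$$Y_{(1,1)}=X_{(1,2)}\neq X_{(1,1)}=Y_{(1,2)}.$$
By (ii), we have $X_{(1,a)}^{+}=X_{(2,a)}=Y_{(1,a)}^{+}$. So for each $a$, the distinct spaces $X_{(1,1)}$ and $X_{(1,2)}$ both lie in $X_{(2,a)}$ with codimension at most $1$, and their sum is $X_{(2,a)}$. Hence $X_{(2,1)}=X_{(2,2)}$, and interchanging the two columns matches both rows.

Now we prove the ``only if'' part. By Lemma \ref{lem:xkh} and Theorem \ref{thm:poset}, there is an adapted tower decomposition. Suppose that some tower is of neither kind. We construct an isometry for which no $\lambda\in\Sy$ satisfies \eqref{eq:lam}. Let $e_u$ be the first unit vector of the block $H_u$, and let $e'_u$ be the second when $k_u\geqslant2$.

\textit{Case 1: $m=1$.} Then $n\geqslant q+1$ and $k_u\geqslant2$ on the tower, and we use Dyshko's example \cite{Dy}. Let $\ell_1,\dots,\ell_{q+1}$ be pairwise non-proportional nonzero linear forms on $\FF^2$. Consider the map
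$$\sum_{a=1}^{q+1}\ell_a(x)e_{(1,a)}\longmapsto\sum_{a=1}^{q}(x_1e_{(1,a)}+x_2e'_{(1,a)})\qquad(x\in\FF^2).$$
For $x\neq0$, both supports are $q$-subsets of the row, so this is an isometry. The supports on the left cover $q+1$ columns and those on the right cover $q$, so \eqref{eq:lam} fails.

\textit{Case 2: $m\geqslant2$, and one of the following holds.} We choose a codeword $\alpha$ accordingly.
\begin{itemize}
\item If $k_u\geqslant2$ on $R_1$, take $\alpha=e_{(2,1)}+\sum_ae'_{(1,a)}$.
\item If $m\geqslant3$, take $\alpha=e_{(3,1)}+\sum_ae_{(2,a)}$.
\item If the relation between $R_1$ and $R_2$ is off-diagonal, so that $n\geqslant3$, take $\alpha=e_{(2,1)}+e_{(2,2)}$.
\item If some $w$ outside the tower lies above $R_1$ but not above $R_2$, take $\alpha=e_{(2,1)}+e_w$.
\end{itemize}
In each case, $I=\langle\supp(\alpha)\rangle$ meets some row of the tower in a nonempty proper set $A$ of columns. Moreover, $\langle\supp(s\alpha+te_{(1,a)})\rangle=I$ for all $a$ and all $s,t\in\FF$ with $s\neq0$. Choose $a\in A$ and $b\notin A$. Then $s\alpha+te_{(1,a)}\mapsto s\alpha+te_{(1,b)}$ is an isometry. By \eqref{eq:lam}, the column permutation would have to preserve $A$ and send $a$ to $b$, which is impossible.

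\textit{Case 3: $m\geqslant2$, and Case 2 does not apply.} Then $m=2$ and the relation between the rows is diagonal. Since the tower is not of kind (ii), we have $n\geqslant3$. Reading the column indices $1,2,3$ modulo $3$, put
$$\theta_{\pm}(x)=\sum_{a=1}^{3}x_a(e_{(2,a)}+e_{(1,a\pm1)})\qquad(x\in\FF^3).$$
Let $A=\supp(x)$. The ideal generated by $\supp(\theta_{\pm}(x))$ meets $R_2$ in the columns $A$, and it meets $R_1$ in the columns $A\cup(A\pm1)$, whose number does not depend on the sign. Its part outside the tower does not depend on the sign either. So $\theta_{+}(x)\mapsto\theta_{-}(x)$ is an isometry. Apply \eqref{eq:lam} to the three unit vectors $x$. The row $R_2$ shows that the columns $1,2,3$ are fixed, while the row $R_1$ shows that $\{1,2\}$ is sent to $\{1,3\}$, a contradiction.
\end{proof}

\begin{remark}
In a hierarchical poset, only towers of kind (i) occur. That case is known, and is treated for module alphabets in \cite{XKH3}. The two weighted chains in Example \ref{ex:chains}, with all $k_u=1$, form a tower of kind (ii). They give a non-hierarchical poset metric with weights that satisfies the MEP over every finite field.
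\end{remark}

Finally, we classify the MEP for combinatorial metric.

\begin{theorem}\label{thm:mepcover}
The partition $\CO(\HH,T)$ satisfies the MEP if and only if one of the following holds:

{\bf(a)} $T$ is a partition of $\Omega$, the sum $d=\sum_{i\in A}k_i$ is the same for all $A\in T$, and either $d=1$ or $|T|\leqslant q$;

{\bf(b)} $|\Omega|\geqslant3$, $q=2$, $k_i=1$ for all $i$, and $T$ is $\mathcal{P}(2,\Omega)$ or $\mathcal{P}(|\Omega|-1,\Omega)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:xkh}, only the coverings listed in Theorem \ref{thm:cover} need to be considered.

If $T$ is a partition into blocks of dimension $d$, then the $T$-weight is the Hamming weight on $(\FF^d)^{|T|}$. The corresponding poset is an anti-chain with $\omega\equiv1$, whose only adapted decomposition is a single row. So Theorem \ref{thm:mepposet} gives the condition in (a), in agreement with \cite{Mac,Dy}.

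It remains to show that the MEP holds in case (b). Write $n=|\Omega|$. For $T=\mathcal{P}(2,\Omega)$, appending a parity bit identifies $\FF_2^n$ with the even weight code of length $n+1$, and the new Hamming weight is twice the $T$-weight. By MacWilliams' theorem \cite{Mac}, any isometry between subcodes is induced by a permutation of the $n+1$ coordinates. This permutation preserves the even weight code, and so gives the required extension.

For $T=\mathcal{P}(n-1,\Omega)$, the members of the partition are $\{0\}$, $\{\mathbf{1}\}$ and the set of all other codewords, where $\mathbf{1}$ is the all-one vector. Let $g:C\to\HH$ be an isometry. If $\mathbf{1}\in C$, then $g(\mathbf{1})=\mathbf{1}$. Otherwise $\mathbf{1}\notin g[C]$, and setting $g(\mathbf{1})=\mathbf{1}$ extends $g$ injectively to $C+\FF_2\mathbf{1}$. In both cases, any linear automorphism of $\HH$ extending $g$ is an isometry.
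\end{proof}

\begin{remark}
Theorem \ref{thm:mepcover} proves the ``only if'' direction of Conjecture \ref{conj:PMF}. It also shows that $\CO(\FF^n,\mathcal{P}(k,[1,n]))$ satisfies the MEP exactly when $k\in\{1,n\}$, or $q=2$ and $k\in\{2,n-1\}$. In particular, for $q=2$ and $k\geqslant3$, the set of lengths $n>k$ with the MEP, shown to be finite in \cite[Remark 5.2]{XKH2}, is $\{k+1\}$.
\end{remark}

\section*{Appendix}\appendix
\section{Sums of indicator functions of subspaces}

The following fact was used in Theorem \ref{thm:mepposet}. Its first case is due to Dyshko \cite{Dy}, and its second is a form of MacWilliams' theorem \cite{Mac}.

\begin{proposition}\label{prop:A}
Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be subspaces of a finite $\FF$-space $Z$ with $\sum_a1_{X_a}=\sum_a1_{Y_a}$. Suppose that $n\leqslant q$, or that all these subspaces have codimension at most $1$ in $Z$. Then the two lists agree up to order.
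\end{proposition}

\begin{proof}
Cancel common terms, and suppose that $n\geqslant1$ terms remain on each side, with no $X_a$ equal to any $Y_b$. By symmetry, assume that $X_1$ has the largest dimension among them. Then each $X_1\cap Y_b$ is a proper subspace of $X_1$, and these subspaces cover $X_1$.

If $n\leqslant q$, then their union has at most $1+q(|X_1|/q-1)<|X_1|$ elements, a contradiction.

In the second case, sum the identity over $X_1$. The left side gives at least $|X_1|+(n-1)|X_1|/q$, while the right side gives at most $n|X_1|/q$. This is again a contradiction.
\end{proof}

\end{document}
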